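# Shape of an impurity from one image of a strongly-perturbed Bose gas

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study the waves that a static impurity emits when it is suddenly placed in a uniform Bose gas. These waves are known to reproduce the impurity potential if it is weak, broad and symmetric. We prove that they determine the potential without any of these three conditions. For the full Gross-Pitaevskii equation in any dimension, the density at a single time, in a half-space arbitrarily far from the impurity, fixes any sufficiently regular potential that decays like $\exp(-|x|^p)$ with $p>4/3$. Potentials of finite range are recovered with Lipschitz stability from the density outside the impurity. For a class of smooth potentials that contains Gaussians and bump functions, an arbitrarily small patch of one image is enough.**

## 1 Introduction

A localized potential that is switched on in a Bose-Einstein condensate launches density waves, which can be photographed [1]. It is natural to ask how much such a photograph says about the source. Marchukov and Volosniev [2], alluding to Kac [3], asked whether one can hear the shape of a drumstick. They linearized the Gross-Pitaevskii equation (GPE) in the strength of the potential and took the limit of long wavelengths. The outgoing wave is then a copy of an even potential in one dimension and, up to a geometric factor, of a spherical potential in three dimensions. Inversion at shorter wavelengths, non-spherical potentials and nonlinear effects were left open.

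In this work, we answer the question for the nonlinear GPE. The potential may have any strength, sign and width, and it need not be symmetric. The data are the values of the density at one time $T>0$. Neither the phase nor the earlier history is measured. We obtain three results.

1. The density in any half-space determines the potential (section 3).
2. For potentials of finite range, the error in the potential is at most proportional to the error in the density outside the impurity (section 4).
3. For smooth potentials of Gevrey class 2 that are analytic away from the impurity, the half-space can be replaced by an arbitrarily small open set (section 5).

The closest result that we know comes from X-ray holography. Maretzke [4] showed that one intensity pattern on an open set determines a compactly supported object, and Maretzke and Hohage [5] proved Lipschitz stability for the linearized problem. There the object is a thin screen, and the wave propagates freely behind it. In our problem the potential and the nonlinearity act at all times, so no formula for the wave is available.

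Other approaches use more data. They need boundary measurements during a time interval [6, 7], the final states of all initial states [8, 9], or the trajectories of many vortex dipoles [10]. Recent theorems that recover a wave function [11] or a time-dependent potential [12] from the density use it in all of space during a time interval. To our knowledge, recovery of a potential from one density image has not been shown for an interacting gas.

Several of our tools are borrowed. Exponential weights and the separation of forward and backward modes come from Kenig, Ponce and Vega [13], and the use of moving weights follows Ionescu and Kenig [14]. These works compare two solutions of the same equation whose *complex* values agree on a large set at two times. Differentiating in time to expose an unknown coefficient is the idea of Bukhgeim and Klibanov [6]. Section 5 adapts the dilation method of Refs. [15, 16]. The main new ingredient is a weighted estimate on a nonzero background that needs only one *real* function at the final time.

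Section 2 introduces the model and derives this estimate. Sections 3–5 prove the three results, and section 6 discusses their limits.

## 2 Formalism

We consider a gas of bosons of mass $m$ in $d\geq1$ dimensions, with coupling $g>0$ and initial density $\rho$. We measure lengths in units of $\hbar/\sqrt{2mg\rho}$, times in units of $\hbar/(g\rho)$, and energies in units of $g\rho$. After removal of the background phase, the GPE reads

$$
i\partial_t\psi=-\Delta\psi+(|\psi|^2-1)\psi+V(x)\psi,\qquad \psi(x,0)=1. \tag{1}
$$

The density in units of $\rho$ is $n=|\psi|^2$, and we put $u=\psi-1$. The $L^2(\mathbb R^d)$ norm is denoted by $\|\cdot\|$.

We fix an integer $\nu>d/2$ and take $V$ real and in the Sobolev space $H^\nu$. A solution on $[0,T]$ means one with $u\in C([0,T];H^{\nu+2})\cap C^1([0,T];H^\nu)$. Local existence, uniqueness and continuous dependence on $V$ follow by contraction in the algebra $H^\nu$. The two extra derivatives follow from the linear equation for $\partial_tu$, whose initial value is $-iV$.

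For $d\leq3$ every $T$ is allowed. Indeed, the energy $\int[|\nabla\psi|^2+\frac12(n-1)^2+V(n-1)]\,dx$ stays zero. This gives $\|n-1\|\leq2\|V\|$ and $\|\nabla u\|\leq\|V\|$, and Eq. (1) then gives $\|u\|\leq3t\|V\|$. The standard energy-subcritical theory [17] continues the solution to all times. For $d\geq4$ we assume that the solutions under discussion exist up to $T$.

To first order in $V$, the Fourier transform of the density change is [2]

$$
\widehat{\delta n}(k,T)=\frac{2(\cos\omega_kT-1)}{|k|^2+2}\,\hat V(k),\qquad \omega_k=|k|\sqrt{|k|^2+2}. \tag{2}
$$

The prefactor vanishes on infinitely many spheres, so even this linear map has no bounded inverse between Sobolev spaces. We do not expand in $V$. Instead, we compare two exact solutions.

### 2.1 Two impurities

Let $\psi_1,\psi_2$ solve Eq. (1) with potentials $V_1,V_2$. Put $W=V_1-V_2$ and $w=\psi_1-\psi_2$. Subtraction gives

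$$
i\partial_tw=-\Delta w+w+\bar w+f,\qquad f=\alpha w+\beta\bar w+(1+\chi)W,\qquad w(0)=0, \tag{3}
$$

where

$$
\alpha=|\psi_1|^2+\bar\psi_1\psi_2-2+V_1,\qquad \beta=\psi_2^2-1,\qquad \chi=\psi_2-1. \tag{4}
$$

The two images differ by

$$
n_1(T)-n_2(T)=2\,\mathrm{Re}[(1+\kappa)w(T)],\qquad \kappa=\tfrac12(\bar u_1+\bar u_2)(T). \tag{5}
$$

Let $C_0$ be the space of continuous functions that vanish at infinity. By Sobolev embedding, we have the following properties.

**(P)** The function $W\in L^2$ is real, and $w\in C([0,T];H^2)\cap C^1([0,T];L^2)$. The coefficients $\alpha,\beta,\chi$ belong to $C^1([0,T];C_0)$, and $\chi(0)=0$. The function $\kappa$ and its derivatives up to order two belong to $C_0$.

In particular, one positive function $q\in C_0$ bounds $\alpha,\beta,\chi$, their time derivatives, and $\kappa,\nabla\kappa,\Delta\kappa$. The function $v=\partial_tw$ obeys

$$
\begin{gathered}
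i\partial_tv=-\Delta v+v+\bar v+G,\qquad v(0)=-iW,\\
G=\alpha v+\beta\bar v+(\partial_t\alpha)w+(\partial_t\beta)\bar w+(\partial_t\chi)W.
\end{gathered} \tag{6}
$$

### 2.2 Weighted estimate

We write $\|y\|_s=\|e^{sx_1}y\|$ for $s>0$. Unless stated otherwise, suprema are over $0\leq t\leq T$. Constants $C$ do not depend on $s$, whereas constants $C_s$ may.

Consider any $y,F\in C([0,T];L^2)$ with

$$
i\partial_ty=-\Delta y+y+\bar y+F, \tag{7}
$$

and let $h$ be either $\mathrm{Re}\,y(T)$ or $\mathrm{Im}\,y(T)$. In the weighted norm, modes with $k_1>0$ grow at a rate close to $2sk_1$. We show that the real function $h$ is enough to control them.

Put $\mathbf y=(\mathrm{Re}\,y,\mathrm{Im}\,y)^T$ and $\mathbf F=(\mathrm{Im}\,F,-\mathrm{Re}\,F)^T$. Then $h=\ell\,\mathbf y(T)$ with $\ell=(1,0)$ or $\ell=(0,1)$. Multiplication by $e^{\sigma x_1}$ shifts the wave vector $(k_1,k')$ to $(\zeta,k')$ with $\zeta=k_1+i\sigma$. Whenever $e^{\sigma x_1}y$ and $e^{\sigma x_1}F$ are bounded in $L^2$,

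$$
\partial_t\hat{\mathbf y}=A\hat{\mathbf y}+\hat{\mathbf F},\qquad A=\begin{pmatrix}0&z\\-(z+2)&0\end{pmatrix},\qquad z=\zeta^2+|k'|^2. \tag{8}
$$

For *any* column vector $M(t)$, Duhamel's formula gives

$$
\begin{gathered}
\hat{\mathbf y}(t)=K(t,0)\hat{\mathbf y}(0)+\int_0^TK(t,t')\hat{\mathbf F}(t')\,dt'+M(t)\hat h,\\
K(t,t')=1_{t'\leq t}\,e^{(t-t')A}-M(t)\,\ell\,e^{(T-t')A}.
\end{gathered} \tag{9}
$$

We choose $M$ so as to cancel the growing mode.

In the region $\mathcal D=\{|z+1|>2\}$, the frequency $\omega=(z+1)\sqrt{1-(z+1)^{-2}}$ is analytic. It satisfies $\omega^2=z(z+2)$ and $|\omega-z-1|\leq\frac12$. We have

$$
e^{tA}=e^{-i\omega t}P_++e^{i\omega t}P_-,\qquad P_\pm=\tfrac12(1\pm iA/\omega).
$$

The range of $P_\pm$ is spanned by $(z,\mp i\omega)^T$, and $\frac13\leq|\omega/z|^2\leq3$ in $\mathcal D$. We can therefore normalize this vector to $e_\pm$ with $\ell e_\pm=1$. Both $P_\pm$ and $e_\pm$ are bounded and analytic in $\mathcal D$, and $P_\pm=e_\pm\ell P_\pm$. Outside $\mathcal D$ the matrix $A$ is bounded. Hence $|e^{tA}|\leq Ce^{T|\mathrm{Im}\,z|}$ for all $z$ and $|t|\leq T$.

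Define $M_\pm(t)=e^{\pm i\omega(T-t)}e_\pm$. The choice $M=M_+$ gives

$$
K=1_{t'\leq t}\,e^{i\omega(t-t')}P_--1_{t'>t}\,e^{i\omega(t'-t)}P_+-e^{i\omega(2T-t-t')}e_+\ell P_-. \tag{10}
$$

Thus $K$ and $M_+$ are uniformly bounded for $z\in\mathcal D$ with $\mathrm{Im}\,z\geq0$. In the same way, $M_-$ works for $\mathrm{Im}\,z\leq0$, and $M=0$ works outside $\mathcal D$. We use these choices at $\sigma=s$, and apply the theorems of Plancherel and Minkowski. This gives

$$
\sup\|y\|_s\leq C\left(\|y(0)\|_s+\|h\|_s+\sup\|F\|_s\right), \tag{11}
$$

*provided that* $\sup\|y\|_s$ is finite.

To remove this proviso, we construct a vector $M$ that is analytic in the strip $0\leq\sigma\leq s$. Note that $\mathrm{Im}\,z=2\sigma k_1$. Note also that $z\in\mathcal D$ whenever $|k_1|\geq2$: we have $|\mathrm{Im}\,z|\geq4$ if $|\sigma|\geq1$, and $\mathrm{Re}\,z\geq3$ otherwise.

Let $M_0$ equal $M_+$ for $k_1>3$, equal $M_-$ for $k_1<-3$, and vanish in between. Then $M_0$ and its kernel $K$ are bounded by $C_s$ in the strip. Let $\Gamma_\pm$ be the segment from $\pm3-i$ to $\pm3+i(s+1)$, and set

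$$
M(\zeta)=M_0(\zeta)+\sum_\pm\frac{\pm1}{2\pi i}\int_{\Gamma_\pm}\frac{e^{\zeta'^2-\zeta^2}M_\pm(\zeta')}{\zeta'-\zeta}\,d\zeta'. \tag{12}
$$

The jumps of the Cauchy integrals cancel those of $M_0$, so $M$ is analytic in a neighbourhood of the strip. Moreover, $|M-M_0|\leq C_se^{-k_1^2}$ there, uniformly in $t$ and $k'$. For $\zeta$ close to $\Gamma_\pm$, this follows by deforming the contour within $2<|\mathrm{Re}\,\zeta'|<4$. The Gaussian dominates $|e^{(T-t')A}|\leq Ce^{2Ts|k_1|}$. Therefore $M$ and $K$ are both bounded and analytic in the strip.

By the Paley-Wiener theorem, these Fourier multipliers are bounded both in $\|\cdot\|$ and in $\|\cdot\|_s$. They are then also bounded with the weight $\theta=\exp(s\min(x_1,\Lambda))$, uniformly in $\Lambda$. To see this, split a function at $x_1=\Lambda$. Use $\theta\leq e^{sx_1}$ for the image of the left part and $\theta\leq e^{s\Lambda}$ for the image of the right part. Equation (9) at $\sigma=0$ now gives, with no proviso,

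$$
\sup\|\theta y\|\leq C_s\left(\|\theta y(0)\|+\|\theta h\|+\sup\|\theta F\|\right). \tag{13}
$$

Finally, suppose that in some half-space $x_1>R$

$$
|F|\leq Cq|y|+F_0,\qquad |h|\leq Cq|y(T)|+h_0. \tag{14}
$$

Assume that $y(0)$, $F_0$ and $h_0$ have bounded norms $\|\cdot\|_s$. Choose $B_s>R$ such that $q$ is small enough for $x_1>B_s$ to let the $q$-terms be absorbed in the left side of Eq. (13). The region $x_1\leq B_s$ contributes at most $C_se^{sB_s}$. The limit $\Lambda\to\infty$ shows that $\sup\|y\|_s$ is finite.

We may now repeat the absorption in Eq. (11), whose constant does not depend on $s$. We arrive at

$$
\sup\|y\|_s\leq C\left(\|y(0)\|_s+\|h_0\|_s+\sup\|F_0\|_s+e^{sB}\right), \tag{15}
$$

where $C$ and $B$ are independent of $s$.

## 3 Image of a half-space

In this section we use only Eq. (3), the properties (P), and two assumptions. The first is that

$$
\int_{x_1>0}e^{x_1^p}\,W^2\,dx<\infty\qquad\text{for some }p>4/3. \tag{16}
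$$

The second is that the images agree in a half-space:

$$
\mathrm{Re}[(1+\kappa)w(T)]=0\qquad\text{for }x_1>R. \tag{17}
$$

We suppose that $W\neq0$ and derive a contradiction. Put $N(s)=\|W\|_s$, which is finite for all $s\geq0$, and $Q(s)=N(s)+e^{sB}$. We take $s\geq1$ and enlarge $B$ when needed.

**Decay of the difference.** Equation (17) gives $|\mathrm{Re}\,w(T)|\leq q|w(T)|$ for $x_1>R$. Hence Eq. (15) applies to $y=w$ with $F_0=C|W|$ and $h_0=0$:

$$
\sup\|w\|_s\leq CQ(s). \tag{18}
$$

Integration by parts gives

$$
\|\nabla w\|_s^2=2s^2\|w\|_s^2-\mathrm{Re}\int e^{2sx_1}\bar w\,\Delta w\,dx. \tag{19}
$$

The right side is finite, and cutoffs justify the calculation, because $\|w\|_{2s}<\infty$ and $w\in H^2$.

Next we apply Eq. (15) to $y=v$ with $h=\mathrm{Im}\,v(T)$. By Eq. (3),

$$
\mathrm{Im}\,v=(\Delta-2)\,\mathrm{Re}\,w-\mathrm{Re}\,f,\qquad \Delta w=-iv+w+\bar w+f.
$$

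For $t=T$ and $x_1>R$ we substitute $\mathrm{Re}\,w=-\mathrm{Re}(\kappa w)$ and find

$$
|\mathrm{Im}\,v|\leq q|v|+C(|\nabla w|+|w|+|W|).
$$

We also have $|G|\leq2q|v|+C(|w|+|W|)$ everywhere. Thus $Y=\sup\|v\|_s$ is finite, and $Y\leq C(Q+\|\nabla w(T)\|_s)$. Equation (19) gives $\|\nabla w\|_s^2\leq C(s^2Q^2+QY)$. Together these bounds yield

$$
\sup\|v\|_s\leq CsQ(s). \tag{20}
$$

**A moving weight.** For $\gamma>0$, consider $\varphi(t)=e^{s(x_1-\gamma t)}v(t)$ on a short interval $[0,\tau]$. Note that $\|\varphi(0)\|=N$. By Eq. (6),

$$
\partial_t\hat\varphi=\left[s(2k_1-\gamma)+i(s^2-|k|^2)\right]\hat\varphi-i\hat J,\qquad J=e^{s(x_1-\gamma t)}(v+\bar v+G). \tag{21}
$$

Let $X=\sup_{[0,\tau]}\|\varphi\|$. Since $w(t)=\int_0^tv\,dt'$, we have $\|e^{s(x_1-\gamma t)}w\|\leq\tau X$. Therefore $\|J\|\leq C_1X$, where $C_1$ does not depend on $s$, $\gamma$ or $\tau\leq T$. We fix $\tau$ such that $C_1\tau\leq1/10$.

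Let $\Pi$ be the projection on the modes with $k_1>\gamma/2$. We integrate Eq. (21) backward for these modes and forward for the others:

$$
\|\Pi\varphi(t)\|\leq\|\varphi(\tau)\|+X/10,\qquad \|(1-\Pi)\varphi(t)\|\leq N+X/10.
$$

Hence $X\leq\frac54(N+\|\varphi(\tau)\|)$. With Eq. (20), this gives

$$
\frac{\|\Pi\varphi(0)\|}{N}\leq\frac18+Cs\,e^{-s\gamma\tau}\,\frac{Q}{N}. \tag{22}
$$

**A lower bound.** The function $\varphi(0)=-ie^{sx_1}W$ is purely imaginary, so $|\hat\varphi(0)|$ is even in $k$. Consequently $2\|\Pi\varphi(0)\|^2=N^2-\|\Pi_0\varphi(0)\|^2$, where $\Pi_0$ projects on $|k_1|\leq\gamma/2$.

Let $D(s)$ be the standard deviation of $x_1$ for the probability density $e^{2sx_1}W^2/N^2$. Let $I$ be the interval of length $16D$ centred at the mean. By Chebyshev's inequality, the part of $\varphi(0)$ with $x_1\notin I$ has norm at most $N/8$. The norm of $\Pi_01_I$ is at most its Hilbert-Schmidt norm in the variable $x_1$, which is $(8\gamma D/\pi)^{1/2}$. For small $\gamma D$ we obtain $\|\Pi_0\varphi(0)\|\leq N/2$, and hence

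$$
\frac{\|\Pi\varphi(0)\|}{N}>\frac12. \tag{23}
$$

**Choice of the speed.** Equations (22) and (23) contradict each other if, along some sequence $s\to\infty$, both $\gamma D$ and $se^{-s\gamma\tau}Q/N$ tend to zero. To arrange this, we use the identity $L''=4D^2$ for $L(s)=\log N(s)^2$. There are two cases.

Suppose first that $W$ vanishes for all large $x_1$. Then $L$ grows at most linearly, so $D\to0$ along a sequence. Since $W\neq0$, we have $N\geq ce^{sb}$ for some $b\in\mathbb R$ and $c>0$. The constant speed $\gamma=(1+|B-b|)/\tau$ meets both requirements.

Otherwise the support of $W$ extends beyond $x_1=B$, so $Q\leq CN$. We take $\gamma=2\log s/(s\tau)$, for which $se^{-s\gamma\tau}=1/s$. If $\gamma D$ stayed away from zero, then $L''\geq cs^2/\log^2s$ for large $s$, and so $L\geq c's^4/\log^2s$. However, Eq. (16) gives $L\leq Cs^{p/(p-1)}$, and $p/(p-1)<4$. Hence $\gamma D\to0$ along a sequence.

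In both cases we have a contradiction, so $W=0$. In view of Eq. (5), we have proved the following.

> **Result 1.** Let $V_1,V_2\in H^\nu$ be real, and let their difference satisfy Eq. (16). If $n_1(x,T)=n_2(x,T)$ in a half-space $x_1>R$ at one time $T>0$, then $V_1=V_2$.

The direction of the axis $x_1$ is arbitrary. Condition (16) holds for all potentials of finite range and for all the examples of Ref. [2], which are polynomials times Gaussians. The proof also allows $\alpha=\beta=\chi=\kappa=0$. It therefore shows that the linear response (2) is injective on this class, at all wavelengths and without symmetry.

Result 1 has no counterpart in the limit of long wavelengths. In that limit, a source of finite range leaves the gas undisturbed beyond the sound front. In the GPE the group velocity is unbounded, and short waves reach every distance at once. It is dispersion that makes a distant image complete.

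## 4 Images with noise

We now ask how an error in the image affects the potential. Let $\mathcal K$ be a compact subset of $H^\nu$ that consists of real potentials supported in $|x|\leq R$, whose solutions exist on $[0,T]$. For $d\leq3$, one can take all such potentials with $\|V\|_{H^{\nu+1}}$ at most an arbitrarily large constant. We observe the region $\mathcal E=\{|x|>R\}$, and $R$ may exceed the range of the potentials by any amount. We aim at the bound

$$
\|V_1-V_2\|\leq C\,\|n_1(T)-n_2(T)\|_{H^2(\mathcal E)},\qquad V_1,V_2\in\mathcal K. \tag{24}
$$

We use a compactness-uniqueness argument of the kind familiar from control theory [18].

Suppose that Eq. (24) fails along a sequence of pairs, labelled by $j$. We divide Eqs. (3), (5) and (6) by $\|V_1-V_2\|$. Then $\|W_j\|=1$, while $\delta n_j=2\,\mathrm{Re}[(1+\kappa_j)w_j(T)]$ tends to zero in $H^2(\mathcal E)$.

After passing to a subsequence, both potentials converge in $H^\nu$, and $W_j$ converges weakly in $L^2$ to some $W$. The coefficients converge in the spaces listed in (P). They therefore have a common bound $q\in C_0$, which we take positive, with $q\geq1$ for $|x|\leq R$.

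For fixed coefficients, Eq. (6) with $w=\int_0^tv\,dt'$ is a linear Volterra equation, and Eq. (3) expresses $\Delta w$ through $v$, $w$ and $W$. By Gronwall's inequality, the map $W\mapsto(w,v)$ is bounded from $L^2$ to $C([0,T];H^2\times L^2)$, and it is norm-continuous in the coefficients. Hence $w_j(t)$ and $v_j(t)$ converge weakly, for each $t$, to the solution of the limiting problem. This problem satisfies (P), (16) and (17), so section 3 gives $W=0$. Thus $W_j$, $w_j(t)$ and $v_j(t)$ tend weakly to zero in $L^2$, $H^2$ and $L^2$, respectively.

Let $U(t)$ be the evolution of Eq. (7) with $F=0$, and let $U_0(t)=e^{it(\Delta-1)}$. We need two compactness properties.

- The operator $[U(t)-U_0(t)]q$ is compact. Indeed, the formula $e^{tA}=\cos\omega t+A\,\omega^{-1}\sin\omega t$ shows that the symbol of $U-U_0$, acting on real and imaginary parts, is $O(|k|^{-2})$ at large real $k$.
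- The operator $qU_0(t)q$ is compact for $t\neq0$. Indeed, $U_0(t)$ has a bounded kernel, and $q$ is a uniform limit of compactly supported functions.

Write $G_j=qg_j$. The functions $g_j(t)$ are bounded in $L^2$ and tend weakly to zero for every $t$. By the first property and dominated convergence, we may replace $U$ by $U_0$ in Duhamel's formula for $v_j(T)$, with an error $o(1)$. By the second property and dominated convergence,

$$
\Big\|\int_0^TU_0(T-t)qg_j(t)\,dt\Big\|^2=\int_0^T\!\!\int_0^T\langle qU_0(t'-t)qg_j(t),g_j(t')\rangle\,dt\,dt'\to0.
$$

It follows that

$$
v_j(T)=-iU_0(T)W_j+o(1)\quad\text{in }L^2. \tag{25}
$$

In particular, $qv_j(T)\to0$. Rellich's theorem also gives $qw_j(T)\to0$ and $q\nabla w_j(T)\to0$.

In the region $\mathcal E$ we have $W_j=0$, and Eq. (3) gives at $t=T$

$$
\mathrm{Im}\,v_j=\tfrac12\Delta\,\delta n_j-\delta n_j+O\big(q(|v_j|+|\nabla w_j|+|w_j|)\big).
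$$

So $\mathrm{Im}\,v_j(T)\to0$ in $L^2(\mathcal E)$. The same holds for $|x|\leq R$, where $q\geq1$. By Eq. (25), $\mathrm{Re}[U_0(T)W_j]\to0$ in $L^2(\mathbb R^d)$. On the other hand,

$$
2\,\|\mathrm{Re}[U_0(T)W_j]\|^2=1+\mathrm{Re}\int W_j\,U_0(2T)W_j\,dx\to1,
$$

by the second compactness property. This contradiction proves Eq. (24). The reverse inequality follows from Eq. (5) and the Gronwall bound above.

> **Result 2.** There is a constant $C=C(\mathcal K,R,T)$ such that, for all $V_1,V_2\in\mathcal K$,
> $$C^{-1}\|V_1-V_2\|\leq\|n_1(T)-n_2(T)\|_{H^2(\mathcal E)}\leq C\|V_1-V_2\|.$$

Suppose that an image is recorded with an error $\varepsilon$ in $H^2(\mathcal E)$. Every potential in $\mathcal K$ that fits the record to within $\varepsilon$ then lies within $2C\varepsilon$ of the true one. The zeros in Eq. (2) do no harm, because a potential of finite range cannot concentrate its Fourier transform near them.

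## 5 Image of a small patch

Finally, we reduce the field of view. We assume that $V$ is real analytic in an open set $\Omega$, for example because it vanishes there. We also assume that

$$
\|(x\cdot\nabla)^lV\|_{H^{\nu+1}}\leq C^{l+1}(l!)^2,\qquad l=0,1,2,\dots \tag{26}
$$

The left side is the norm of the $l$-th derivative of $V^\lambda(x)=V(e^\lambda x)$ at $\lambda=0$. Condition (26) holds for polynomials times Gaussians, for which $V^\lambda$ is analytic in $\lambda$. It also holds for compactly supported functions of Gevrey class 2, such as the bump $\exp[-1/(1-|x|^2)]$, because this class is preserved by analytic changes of variables. We show that $u(\cdot,T)$ is real analytic in $\Omega$.

**Regularity under dilations.** Put $\mathcal N(u,V)=(|1+u|^2-1+V)(1+u)$. The solution extends slightly beyond $T$. For small $|\lambda|$, the function $u^\lambda(x,t)=u(e^\lambda x,e^{2\lambda}t)$ solves

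$$
u^\lambda(t)+ie^{2\lambda}\int_0^te^{i(t-t')\Delta}\mathcal N(u^\lambda(t'),V^\lambda)\,dt'=0.
$$

This is a polynomial equation in the real Banach space $C([0,T];H^{\nu+1})$, with parameters $P(\lambda)=(e^{2\lambda},V^\lambda)\in\mathbb R\times H^{\nu+1}$. Its derivative in $u$ is the identity plus a Volterra operator, so it is invertible. By the analytic implicit function theorem and uniqueness, $u^\lambda=\Psi(P(\lambda))$ with $\Psi$ analytic near $P(0)$.

Let $\Psi_j$ be the multilinear Taylor coefficients of $\Psi$, whose norms are at most $C^{j+1}$. For $l\geq1$, the chain rule gives

$$
\partial_\lambda^lu^\lambda\big|_{\lambda=0}=\sum_{j=1}^l\ \sum_{\substack{l_1+\dots+l_j=l\\ l_i\geq1}}\frac{l!}{l_1!\cdots l_j!}\,\Psi_j\big(P^{(l_1)}(0),\dots,P^{(l_j)}(0)\big).
$$

The sum has fewer than $2^l$ terms, and $l_1!\cdots l_j!\leq l!$. From now on, $u_l$ denotes this derivative at $t=T$. Equation (26) yields

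$$
\|u_l\|_{H^{\nu+1}}\leq C^{l+1}(l!)^2. \tag{27}
$$

At $t=T$ we have $2T\partial_tu^\lambda=(\partial_\lambda-x\cdot\nabla)u^\lambda$. Differentiating the GPE for $u^\lambda$ therefore gives the elliptic hierarchy

$$
\Delta u_l=\mathcal N_l-\frac{i}{2T}\left(u_{l+1}-x\cdot\nabla u_l\right),\qquad \mathcal N_l=\partial_\lambda^l\big[e^{2\lambda}\mathcal N(u^\lambda,V^\lambda)\big]_{\lambda=0}. \tag{28}
$$

By elliptic regularity, applied repeatedly, all $u_l$ are smooth in $\Omega$.

**Analyticity.** We use the classical method of shrinking balls, and count one $\lambda$-derivative as two $x$-derivatives. Let $B_r$ be concentric balls, with $\overline{B_{r_0}}\subset\Omega$ and $r_0\leq1$. For a sequence $f=(f_l)$ of $\lambda$-derivatives and a constant $\Theta\geq1$, define

$$
[f]_j=\frac1{j!}\ \max_{|a|+2l=j}\ \sup_{r_0/2\leq r<r_0}\Theta^l(r_0-r)^j\,\|\partial_x^af_l\|_{H^\nu(B_r)}. \tag{29}
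$$

The numbers $[u]_j$ are finite. The spaces $H^\nu(B_r)$ are algebras with a common constant. Vandermonde's identity gives

$$
\sum_{|a'|+2l'=i}\binom a{a'}\binom l{l'}\leq\sum_{|a'|+2l'=i}\binom a{a'}\binom{2l}{2l'}\leq\binom ji.
$$

Leibniz's rule therefore implies $[fg]_j\leq C\sum_i[f]_i[g]_{j-i}$.

For $|a|\leq1$, the terms in $[u]_j$ are at most $C_\Theta^{j+1}$, by Eq. (27) and $(l!)^2\leq j!$. For $|a|\geq2$, we write $a=a'+a''$ with $|a''|=2$. We apply to $F=\partial^{a'}u_l$ the interior estimate

$$
\|\partial^{a''}F\|_{H^\nu(B_r)}\leq C\left(\|\Delta F\|_{H^\nu(B_{r+\delta})}+\delta^{-1}\|\nabla F\|_{H^\nu(B_{r+\delta})}+\delta^{-2}\|F\|_{H^\nu(B_{r+\delta})}\right)
$$

with $\delta=(r_0-r)/j$. Enlarging the radius to $r+\delta$ costs at most a factor $(1-1/j)^{-j}\leq4$ in Eq. (29). We insert Eq. (28) for $\Delta F$. The term $\partial^{a'}u_{l+1}$ has order $j$, but it gains a factor $\Theta^{-1}$. All other terms have lower order. We obtain

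$$
[u]_j\leq C_\Theta^{j+1}+C\Theta^{-1}[u]_j+C\left([u]_{j-1}+[u]_{j-2}+[\mathcal N]_{j-2}\right), \tag{30}
$$

where $C$ does not depend on $\Theta$ or $j$, and terms with negative index are zero. We fix $\Theta\geq2C$ and absorb the second term.

The functions $e^{2\lambda}$ and $V^\lambda$ are jointly analytic in $(x,\lambda)$ near $\overline{B_{r_0}}\times\{0\}$. Their coefficients (29) therefore grow at most geometrically. By Eq. (30) and the product rule, the formal series $S(\eta)=\sum_j[u]_j\eta^j$ is bounded, coefficient by coefficient, by

$$
b_0(\eta)+\eta\,b_1(\eta)\,(1+S(\eta))^3,
$$

where $b_0$ and $b_1$ are convergent series with nonnegative coefficients.

The equation $Z=b_0+\eta b_1(1+Z)^3$ has a solution that is analytic near $\eta=0$, by the implicit function theorem. Induction on $j$ shows that the coefficients of $Z$ dominate those of $S$. Hence $[u]_j\leq C^{j+1}$. For $l=0$ this reads

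$$
\|\partial^au(\cdot,T)\|_{H^\nu(B_{r_0/2})}\leq C^{|a|+1}|a|!.
$$

Thus $u(\cdot,T)$, and with it the density, is real analytic in $\Omega$.

If two such densities agree on an open part of a connected set $\Omega$, they agree throughout $\Omega$. Result 1 then gives the following.

> **Result 3.** Let $V_1,V_2$ be real and satisfy Eq. (26), and let their difference satisfy Eq. (16). Let both be real analytic in a connected open set $\Omega$ that contains a half-space $x_1>R$. If $n_1(x,T)=n_2(x,T)$ on a nonempty open subset of $\Omega$ at one time $T>0$, then $V_1=V_2$.

For polynomials times Gaussians, the patch may lie anywhere. For compactly supported potentials of Gevrey class 2, it may lie anywhere in an unbounded component of the region where both potentials vanish. In one dimension, for example, any short interval on one side of an asymmetric impurity determines its whole profile.

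## 6 Conclusion

We have shown that one density image determines the potential of a static impurity in the nonlinear GPE. This removes the conditions of weak coupling, long wavelength and symmetry under which the question was answered in Ref. [2]. The recovery is Lipschitz stable when the impurity has a finite range and the whole exterior is observed. For the smooth potentials of section 5, any small patch outside the impurity carries all the information. The same statements hold for a plane light wave in a defocusing Kerr medium, where $T$ is the propagation distance and $V$ is a transverse index profile.

Several questions remain. Our proofs give neither an explicit inversion formula nor the value of the constant in Result 2, and we claim no stability for a small patch. Condition (16) excludes unknown tails that are only exponential, which the linear formula of Ref. [2] allows. We do not know whether the exponent $4/3$ is optimal. Finally, all our results concern the mean-field equation, and their extension to the many-body dynamics is open.
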